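# A short proof of the large deviation principle for Gelfand–Tsetlin patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnston and Prochno proved a large deviation principle for uniform Gelfand–Tsetlin patterns and computed the surface tension in its rate function. We give a short proof of both results. One eigenfunction identity and the Brunn–Minkowski inequality give the volume of nearly affine arrays. A Vitali covering and one Minkowski sum then give the volume near an arbitrary increasing profile. We also derive their variational formula for free entropy. The limiting measure need not be absolutely continuous.

## 1. Introduction

### 1.1 Statements

A function on a subset of $\mathbb R^2$ is *increasing* if it is nondecreasing for the coordinatewise order. We write $|E|$ for Lebesgue measure in the appropriate dimension, and $\Delta=\{(s,t):0\le t\le s\le1\}$. Put
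$$
\operatorname{ent}(u)=1+\log\Big(\frac{u_1+u_2}{\pi}\,\sin\frac{\pi u_1}{u_1+u_2}\Big)\qquad(u_1,u_2>0),
$$
and $\operatorname{ent}(u)=-\infty$ otherwise. For a bounded increasing function $\psi$ on $\Delta$ or $[0,1]^2$, let
$$
\mathcal H[\psi]=\int\operatorname{ent}(\nabla\psi),
$$
where $\nabla\psi$ is the almost everywhere gradient. Since $\operatorname{ent}(\nabla\psi)\le\psi_s+\psi_t$, this integral is defined in $[-\infty,\infty)$.

Throughout, $\mu$ is a compactly supported probability measure on $\mathbb R$ with
$$
\chi[\mu]=\tfrac12\iint\log|x-y|\,\mu(dx)\mu(dy)+\tfrac34>-\infty .
$$
Let $Q$ be its right-continuous quantile function, with $Q(0)$ and $Q(1)$ the endpoints of the support. Since $\mu$ has no atoms, the numbers $a_j=Q(j/n)$ are distinct.

Choose $(t_{k,j})_{0\le j\le k\le n}$ uniformly subject to $t_{k+1,j}\le t_{k,j}\le t_{k+1,j+1}$ and $t_{n,j}=a_j$. Set $\xi_n(i/n,j/n)=t_{n-i+j,j}$ and interpolate linearly, cutting each grid square along the direction $(1,1)$. Then $\xi_n$ is an increasing function on $\Delta$.

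Let $\mathcal A\subset L^1(\Delta)$ consist of the classes that have an increasing representative with $\psi(s,s)=Q(s)$ for all $s$. We always work with such a representative.

**Theorem 1** ([JP, Theorem C]). *The sequence $(\xi_n)$ satisfies a large deviation principle in $L^1(\Delta)$ with speed $n^2$ and good rate function*
$$
I[\psi]=\begin{cases}\chi[\mu]-\mathcal H[\psi],&\psi\in\mathcal A,\\ +\infty,&\text{otherwise.}\end{cases}
$$

**Theorem 2** ([JP, Theorem B]). *For $u\in\mathbb R^2$, let $Z_n(u)$ be the volume of the increasing arrays on $\{0,\dots,n\}^2$ that equal $u\cdot v$ at every boundary site $v$. Then $n^{-2}\log Z_n(u)\to\operatorname{ent}(u)$. That is, the surface tension is $\sigma=-\operatorname{ent}$.*

**Theorem 3** ([JP, Theorem A]). *The maximum of the compression entropy over compressions of $\mu$ is $\chi[\mu]$. It is attained only by the free compression, which satisfies the Euler–Lagrange equation in its liquid region.*

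The terms in Theorem 3 are defined in Section 5.

### 1.2 Previous work

Johnston and Prochno [JP] obtained these theorems for absolutely continuous $\mu$, resolving a conjecture of Shlyakhtenko and Tao [ST]. The function $\operatorname{ent}$ had appeared in [Su, JO, ST], and Sun [Su] gave a variational principle for bead configurations with other boundary conditions. I know of no proof of Theorem 1 other than that of [JP].

That proof occupies Sections 5–9 and the appendix of [JP]. It imports torus volume asymptotics and determinantal correlation formulas from continuous Kasteleyn theory [J]. It passes from the torus to triangles using kernel estimates and the Lovász–Vempala inequality. It then proves stability under perturbation of boundary values, proves semicontinuity of $\mathcal H$, and approximates profiles by smooth and piecewise linear ones. The approximation lemma for its lower bound is stated with the proof omitted.

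### 1.3 What is new

Sections 2–4 prove Theorems 1 and 2 without those ingredients and without using any result of [JP] or [J]. There are two main simplifications.

1. **The surface tension needs only one eigenvalue.** The upper bound is an operator norm. The lower bound uses only the mean and the entropy of a Markov chain, because averaging by Brunn–Minkowski replaces all fluctuation estimates.
2. **Boundary values never have to be matched.** We choose arrays freely on separated tiles and extend them monotonically. One Minkowski sum with a box then supplies the volume in the remaining coordinates. This works directly for discontinuous profiles, and semicontinuity of $\mathcal H$ is a consequence.

The Markov chain and its eigenfunction are due to Metcalfe, O'Connell and Warren [MOW]; we reprove the one identity we need. Cutting a surface into nearly affine pieces is the scheme of Cohn, Kenyon and Propp [CKP]. Covering numbers, log-concavity and almost everywhere differentiability are used for hives by Narayanan and Sheffield [NaS]. Making room by a convex combination also occurs in [JP].

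Section 5 deduces Theorem 3. The Burgers equation calculation there follows [ST] and [JP, §4].

### 1.4 Tools

Besides Hadamard's inequality, Helly's selection theorem and Vitali's covering theorem, Sections 2–4 use four classical facts.

- **Brunn–Minkowski.** For nonempty bounded convex sets $C_\alpha$ and finitely many weights $q_\alpha>0$ of sum $1$, we have $|\sum q_\alpha C_\alpha|\ge\prod|C_\alpha|^{q_\alpha}$.
- **Schur's test.** If a kernel $K\ge0$ and a function $h>0$ satisfy $Kh=K^*h=\Lambda h$, then $K$ has norm at most $\Lambda$ on $L^2$.
- **Lebesgue's theorem in two variables** [CC]. An increasing function on an open subset of $\mathbb R^2$ is Fréchet differentiable almost everywhere.
- **Weyl's formula** [Ba, Lemma 1.12]. The patterns with bottom row $a_0<\dots<a_n$ have volume $\prod_{l<k}(a_k-a_l)/(k-l)$.

## 2. The volume of nearly affine arrays

For $m\ge2$ let $\Pi_m=\{(r+j,j):1\le r,j\le m\}\subset\mathbb Z^2$. For an array $x$ on $\Pi_m$, write $x^r_j=x_{(r+j,j)}$ and call $x^r\in\mathbb R^m$ its $r$th row. The array is increasing exactly when consecutive rows interlace:
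$$
x^r_j\le x^{r+1}_j\le x^r_{j+1}.
$$
Define the *tube*
$$
T_m(u,\delta)=\{x\text{ increasing on }\Pi_m:\ |x_v-u\cdot v|\le\delta m\text{ for all }v\}.
$$

**Proposition 4.** *Let $u\in[0,\infty)^2$.*

(a) $\displaystyle\lim_{\delta\downarrow0}\limsup_{m\to\infty}m^{-2}\log|T_m(u,\delta)|\le\operatorname{ent}(u)$.

(b) $\displaystyle\liminf_{m\to\infty}m^{-2}\log|T_m(u,\delta)|\ge\operatorname{ent}(u)$ *for every $\delta>0$.*

### 2.1 The eigenvalue

We wrap a row around a circle of length $m$. Use the convention $x_{j+m}=x_j+m$, and let $W=\{x\in\mathbb R^m:x_1<\dots<x_m<x_{m+1}\}$. For $\lambda\in\mathbb R$ and $x,y\in W$, put
$$
K(x,y)=e^{\lambda\sum_j(y_j-x_j)}\prod_{j=1}^m\mathbf 1\{x_j<y_j<x_{j+1}\},\qquad
h(x)=\prod_{1\le j<k\le m}2\sin\frac{\pi(x_k-x_j)}m>0 .
$$
By Vandermonde's formula, $h(x)$ is a constant multiple of $\det[e^{\mathrm i\omega_kx_j}]_{j,k=1}^m$, where $\omega_k=\pi(2k-m-1)/m$. At $x^0=(1,\dots,m)$ this matrix has orthogonal rows. Hadamard's inequality therefore gives $h\le h(x^0)$.

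**Lemma 5.** *We have $Kh=K^*h=e^{mp_m(\lambda)}h$, where $p_m$ is smooth, $p_m\to p$ and $p_m'\to p'$ pointwise, and*
$$
p(\lambda)=1+\frac\lambda2+\frac\lambda\pi\arctan\frac\lambda\pi-\frac12\log(\lambda^2+\pi^2).
$$

*Proof.* Let $\lambda\ne0$, and let $c_j$ be the column vector $(e^{(\lambda+\mathrm i\omega_k)x_j})_k$. Integrating $\det[e^{(\lambda+\mathrm i\omega_k)y_j}]$ over $y_j\in(x_j,x_{j+1})$, one column at a time, gives
$$
\det[c_2-c_1,\dots,c_{m+1}-c_m]\Big/\prod_k(\lambda+\mathrm i\omega_k).
$$
We have $c_{m+1}=(-1)^{m-1}e^{\lambda m}c_1$. So in the multilinear expansion only the terms $\det[c_2,\dots,c_{m+1}]$ and $(-1)^m\det[c_1,\dots,c_m]$ survive. Hence $Kh=\Lambda h$, with
$$
\Lambda=\frac{e^{\lambda m}+(-1)^m}{\prod_k(\lambda+\mathrm i\omega_k)} .
$$
The case $\lambda=0$ follows by continuity. The reflection $x^\dagger_j=-x_{m+1-j}$ preserves $W$ and $h$, and $K(y^\dagger,x^\dagger)=K(x,y)$. Thus $K^*h=\Lambda h$ as well.

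As a function of $\lambda$, the number $\Lambda=Kh(x^0)/h(x^0)$ is the Laplace transform of a compactly supported positive measure. So $p_m=m^{-1}\log\Lambda$ is smooth and convex. For $\lambda\neq0$, Riemann sums give
$$
p_m(\lambda)\to\max(\lambda,0)-\frac1{2\pi}\int_{-\pi}^{\pi}\log|\lambda+\mathrm i\omega|\,d\omega=p(\lambda).
$$
Convexity gives convergence at $0$ and convergence of the derivatives. ∎

For $0<\gamma<1$ and $\lambda=-\pi\cot\pi\gamma$, substitution gives
$$
p'(\lambda)=\gamma,\qquad p(\lambda)-\lambda\gamma=\operatorname{ent}(\gamma,1-\gamma).\tag{1}
$$
For $\gamma\in\{0,1\}$ we have $\inf_\lambda(p(\lambda)-\lambda\gamma)=-\infty$, because $p(\lambda)\le\max(\lambda,0)-\log|\lambda|$.

### 2.2 Proof of Proposition 4

If $u=0$, each row is an increasing sequence in an interval of length $2\delta m$. Hence
$$
|T_m(0,\delta)|\le\big((2\delta m)^m/m!\big)^m\le(2e\delta)^{m^2},
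$$
which settles this case. Otherwise we may rescale so that $u=(\gamma,1-\gamma)$. Then $u\cdot(r+j,j)=j+\gamma r$.

**(a)** Let $x\in T_m(u,\delta)$ and $y=x/(1+2\delta)$. Then $y^r_m\le y^r_1+m$ and $y^{r+1}_m\le y^r_1+m$. So, outside a null set, the rows of $y$ lie in $W$ and satisfy
$$
\prod_{r=1}^{m-1}K(y^r,y^{r+1})=e^{\lambda\sum_j(y^m_j-y^1_j)}=e^{\lambda\gamma m^2+O(\delta m^2+m)},
$$
with an implied constant depending only on $\lambda$. The first and last rows lie in sets $E,E'\subset W$ of volume at most $(2\delta m)^m$. Integrating over $y$ and applying Schur's test,
$$
|T_m(u,\delta)|\,e^{\lambda\gamma m^2-O(\delta m^2+m)}\le\langle\mathbf 1_E,K^{m-1}\mathbf 1_{E'}\rangle\le e^{m(m-1)p_m(\lambda)}(2\delta m)^m .
$$
Thus the left side of (a) is at most $p(\lambda)-\lambda\gamma$ for every $\lambda$. Now use (1) and the sentence following it.

**(b)** We may assume $0<\gamma<1$. Take $\lambda$ as in (1), and put $\gamma_m=p_m'(\lambda)$, so that $\gamma_m\to\gamma$. Run the Markov chain on $W$ with $X^0=x^0$ and transition density
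$$
e^{-mp_m(\lambda)}K(x,y)\,h(y)/h(x).
$$
The rows $X^1,\dots,X^m$ form an increasing array $X$ on $\Pi_m$, with $j\le X^r_j\le j+r$.

*Mean.* Differentiating $Kh=e^{mp_m(\lambda)}h$ in $\lambda$ shows that each step increases the row sum by $m\gamma_m$ on average. The shift $x\mapsto(x_{j+1}-1)_j$ preserves $K$, $h$, $x^0$ and Lebesgue measure, so $\mathbb EX^r_j-j$ does not depend on $j$. Therefore
$$
\mathbb EX^r_j=j+\gamma_mr.\tag{2}
$$

*Entropy.* The transition densities telescope and $h\le h(x^0)$. So the density $f$ of $X$ satisfies $f(x)\le\exp\big(-m^2p_m(\lambda)+\lambda\sum_j(x^m_j-j)\big)$. By (1) and (2),
$$
-\mathbb E\log f(X)\ge m^2\big(p_m(\lambda)-\lambda\gamma_m\big)=m^2\big(\operatorname{ent}(u)+o(1)\big).\tag{3}
$$

*Averaging.* Partition the increasing arrays $\Pi_m\to[0,2m]$ into cells according to the integers $\lfloor2x_v/(\delta m)\rfloor$. Each cell is convex and has sup-norm diameter at most $\delta m/2$. Along a row these integers increase, so they are determined by the number of occurrences of each of $1,\dots,\lfloor4/\delta\rfloor$. The number of cells is therefore
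$$
N\le(m+1)^{4m/\delta}=e^{o(m^2)}.
$$

Let $C_\alpha$ be the cells with $q_\alpha=\mathbb P(X\in C_\alpha)>0$, and let $C(X)$ be the cell containing $X$. Then $\mathbb E\big[1/(f(X)|C(X)|)\big]\le N$. Put $C=\sum q_\alpha C_\alpha$. By Brunn–Minkowski and Jensen,
$$
\log|C|\ge\mathbb E\log|C(X)|\ge-\mathbb E\log f(X)-\log N.\tag{4}
$$
Every array in $C$ is increasing and lies within $\delta m/2$ of $\sum q_\alpha\mathbb E[X\mid X\in C_\alpha]=\mathbb EX$. By (2), $C\subset T_m(u,\delta)$ for large $m$. Now (3) and (4) prove (b). ∎

## 3. The volume near an arbitrary profile

We treat two settings together. Each has a domain $D$, a set $B\subset\partial D$ and boundary values $b:B\to[0,1]$.

- **Triangle.** Here $D=\Delta$, $B$ is the diagonal, and $b(s,s)=Q(s)$. We assume from now on that $0\le Q\le1$. This loses nothing, since replacing $Q$ by $cQ+c'$ adds $\frac12\log c$ to both $\mathcal H$ and $\chi$.
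- **Square.** Here $D=[0,1]^2$, $B=\partial D$, and $b(z)=u\cdot z$, where $u_1,u_2>0$ and $u_1+u_2=1$.

Let $\mathcal A\subset L^1(D)$ be the set of classes of increasing functions equal to $b$ on $B$. Let $P_n$ be the set of increasing arrays $x$ on $nD\cap\mathbb Z^2$ with $x_v=nb(v/n)$ for $v\in nB$. It is a convex polytope in the coordinates at the other sites, which we call *free*.

For $x\in P_n$, let $\xi_x:D\to[0,1]$ interpolate the values $\xi_x(v/n)=x_v/n$ as in Section 1. For Borel $\Gamma\subset L^1(D)$, put
$$
V_n(\Gamma)=|\{x\in P_n:\xi_x\in\Gamma\}|.
$$
We will use that the grid interpolants of a bounded increasing function converge to it in $L^1$. This holds because the function is continuous almost everywhere.

### 3.1 A box and a tiling

**Lemma 6.** *The polytope $P_n$ contains a box $J=\prod_{v\text{ free}}J_v$ such that*
$$
\prod_{v\in S}|J_v|\ge e^{-\kappa(\eta)n^2}\quad\text{for every set $S$ of at most $\eta n^2$ free sites.}
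$$
*Here $\kappa$ does not depend on $n$, and $\kappa(\eta)\to0$ as $\eta\downarrow0$. For the triangle, moreover, $n^{-2}\log|P_n|\to\chi[\mu]$.*

*Proof.* Given $g\in P_n$, let $J_v$ be the interval centred at $g_v$ whose length is the smallest increment of $g$ along a lattice edge at $v$. Then $J\subset P_n$. For the square, take $g_v=u\cdot v$.

For the triangle, let $\bar a_{ij}$ be the mean of $a_j,\dots,a_i$, and take $g_{i,j}=n\bar a_{ij}$. For $i>j$,
$$
g_{i,j}-g_{i-1,j}=\frac{n(a_i-\bar a_{ij})}{i-j}\ge\frac{a_i-a_{\lfloor(i+j)/2\rfloor}}2,
$$
$$
g_{i,j+1}-g_{i,j}=\frac{n(\bar a_{ij}-a_j)}{i-j}\ge\frac{a_{\lceil(i+j)/2\rceil}-a_j}2 .
$$
So $|J_v|\ge\frac12(a_k-a_l)$ for some pair $l<k$, and each pair is used by at most eight sites.

The function $\Phi(s,t)=-\log|Q(s)-Q(t)|$ is integrable on $[0,1]^2$, since $\chi[\mu]>-\infty$. Also
$$
0\le-\log(a_k-a_l)\le\Phi\quad\text{on }\Big[\frac{k-1}n,\frac kn\Big]\times\Big[\frac ln,\frac{l+1}n\Big].\tag{5}
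$$
Thus we can take $\kappa(\eta)=\eta\log2+8\sup_{|E|\le\eta}\int_E\Phi$.

Finally, Weyl's formula gives $|P_n|=\prod_{l<k}(a_k-a_l)/(k/n-l/n)$. Apply dominated convergence, using (5) both for $Q$ and for the identity function:
$$
n^{-2}\log|P_n|\to\int_\Delta\log\frac{Q(s)-Q(t)}{s-t}\,ds\,dt=\chi[\mu].\qquad∎
$$

Let $\Pi=\{(r+t,t):|r|,|t|\le\frac12\}$. A *tile* is a set $R=z+\ell\Pi$. It has area $\ell^2$, and it has a least and a greatest point, both corners. The set $nR$ contains a lattice translate of $\Pi_{\lfloor n\ell\rfloor}$. Write $R(c)=z+c\ell\Pi$.

**Lemma 7.** *Let $\psi\in\mathcal A$, $f\in L^1(D)$ and $\eta>0$. Let a number $\delta(z)>0$ be given for almost every $z\in D$. There are finitely many disjoint tiles $R_i=z_i+\ell_i\Pi$, with $R_i(2)$ in the interior of $D$, such that:*

(i) *$\psi$ has a tangent affine function $L_i$ at $z_i$, and $|\psi-L_i|\le\delta(z_i)\ell_i$ on $R_i(2)$;*

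(ii) *$\psi$ varies by at most $\eta$ on each $R_i$;*

(iii) *$|D\setminus\bigcup R_i|\le\eta$ and $\big|\sum\ell_i^2f(z_i)-\int_Df\big|\le2\eta$.*

*Proof.* Almost every $z$ is a point of differentiability of $\psi$ and a Lebesgue point of $f$. All small tiles $R$ centred at such a point satisfy (i), (ii) and $|\ell^2f(z)-\int_Rf|\le\eta\ell^2$. By Vitali's theorem, countably many disjoint such tiles cover almost all of $D$. Keep a large enough finite subfamily. ∎

Below we write $u^i=\nabla\psi(z_i)$ and $\delta_i=\delta(z_i)$.

### 3.2 The two bounds

Let $U_\rho(\psi)$ be the open ball of radius $\rho$ about $\psi$ in $L^1(D)$.

**Proposition 8.** *Let $\psi\in\mathcal A$.*

(a) $\displaystyle\lim_{\rho\downarrow0}\limsup_{n\to\infty}n^{-2}\log V_n(U_\rho(\psi))\le\mathcal H[\psi]$.

(b) $\displaystyle\liminf_{n\to\infty}n^{-2}\log V_n(U_\rho(\psi))\ge\mathcal H[\psi]$ *for every $\rho>0$.*

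*Proof of (a).* Fix $M>0$ and $0<\eta<1$, and put $f=\max(\operatorname{ent}(\nabla\psi),-M)$. By Proposition 4(a), choose $\delta(z)$ so that
$$
\limsup_m m^{-2}\log|T_m(\nabla\psi(z),3\delta(z))|\le f(z)+\eta .
$$
Take the tiles of Lemma 7.

Let $\xi\in U_\rho(\psi)$ be increasing, and let $w\in R_i$. Then $\xi(w)$ lies between the averages of $\xi$ over $w-[0,\theta]^2$ and $w+[0,\theta]^2$. For small $\theta$ these squares lie in $R_i(2)$, so
$$
|\xi(w)-L_i(w)|\le\delta_i\ell_i+\theta(u^i_1+u^i_2)+\rho/\theta^2 .
$$
Choose $\theta$, and then $\rho$, so that the right side is at most $2\delta_i\ell_i$ for every $i$.

Let $A_i\subset nR_i$ be a lattice translate of $\Pi_{m_i}$, where $m_i=\lfloor n\ell_i\rfloor$. If $n$ is large and $\xi_x\in U_\rho(\psi)$, then $x|_{A_i}$ lies in a fixed translate of $T_{m_i}(u^i,3\delta_i)$.

For large $n$, at most $2\eta n^2$ free sites lie outside the blocks $A_i$. If a horizontal line contains $k$ of them, their values form an increasing sequence in $[0,n]$. Such sequences have volume $n^k/k!\le\eta^{-k}e^{\eta n}$. Dropping all other constraints,
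$$
V_n(U_\rho(\psi))\le\eta^{-2\eta n^2}e^{\eta n(n+1)}\prod_i|T_{m_i}(u^i,3\delta_i)| .
$$
So the left side of (a) is at most $\int_Df+4\eta+2\eta\log(1/\eta)$. Let $\eta\downarrow0$, and then $M\to\infty$.

*Proof of (b).* We may assume $\mathcal H[\psi]>-\infty$. Then $f=\operatorname{ent}(\nabla\psi)$ is integrable, and $\psi_s,\psi_t>0$ almost everywhere. Fix $0<\eta<\min(1,\rho/2)$, and apply Lemma 7 with
$$
\delta(z)=\tfrac14\eta\min(\psi_s(z),\psi_t(z)).
$$
Now let $A_i\subset nR_i(1-\eta)$ be a lattice translate of $\Pi_{m_i}$, where $m_i=\lfloor(1-\eta)n\ell_i\rfloor$. Put $A=\bigcup A_i$, and let $S$ be the set of the other free sites. For large $n$ we have $\#S\le4\eta n^2$. Define
$$
Y=\{x\in P_n:\ |x_v-n\psi(v/n)|\le\eta n\text{ for all }v\}.
$$

*Step 1: arrays chosen separately on the blocks extend to an element of $Y$.* On each $A_i$, choose any increasing array with $|x_v-nL_i(v/n)|\le\delta_im_i$. Let $O$ be $D$ minus the interiors of the tiles. Set $\phi=\psi$ on $O$, and $\phi(v/n)=x_v/n$ for $v\in A$.

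We claim that $\phi$ is increasing. Suppose first that $w\in A_i/n$, $w'\in\partial R_i$ and $w\le w'$. Then $\|w'-w\|_1\ge\eta\ell_i/2$, so $L_i(w')-L_i(w)\ge2\delta_i\ell_i$. Hence
$$
\phi(w)\le L_i(w)+\delta_i\ell_i\le L_i(w')-\delta_i\ell_i\le\psi(w').
$$
In the same way, $\psi(w')\le\phi(w)$ if $w'\le w$.

Now take any $w\le w'$ in the domain of $\phi$, not in the same block. Let $w_1$ and $w_2$ be the first and last points of $O$ on the segment from $w$ to $w'$. Then
$$
\phi(w)\le\psi(w_1)\le\psi(w_2)\le\phi(w'),
$$
which proves the claim.

Extend $\phi$ to an increasing function on $D$ by taking at $w$ the supremum of its given values at points below $w$. The least and greatest points of each tile lie in $O$, so Lemma 7(ii) gives $|\phi-\psi|\le\eta$ on $D$. Since $B\subset O$, the array $n\phi(\cdot/n)$ belongs to $Y$. Thus the projection $Y_A$ of $Y$ to $\mathbb R^A$ satisfies
$$
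|Y_A|\ge\prod_i|T_{m_i}(u^i,\delta_i)|.\tag{6}
$$

*Step 2: thickening.* Let $J$ be the box of Lemma 6, and put $Y'=(1-\eta)Y+\eta J$. By convexity, $Y'\subset P_n$. Every $x\in Y'$ is within $2\eta n$ of $n\psi(\cdot/n)$ in sup norm. So $V_n(U_\rho(\psi))\ge|Y'|$ for large $n$.

Fix $g\in J$. Over each point of $(1-\eta)Y_A+\eta g|_A$, the fibre of $Y'$ contains a translate of $\prod_{v\in S}\eta J_v$. By Fubini,
$$
|Y'|\ge(1-\eta)^{\#A}\,|Y_A|\prod_{v\in S}\eta|J_v| .
$$
Combining this with (6), Proposition 4(b) and Lemma 6, the left side of (b) is at least
$$
\log(1-\eta)+(1-\eta)^2(\mathcal H[\psi]-2\eta)-4\eta\log(1/\eta)-\kappa(4\eta).
$$
Let $\eta\downarrow0$. ∎

## 4. Proofs of Theorems 1 and 2

The set $\mathcal M$ of increasing functions $D\to[0,1]$ is compact in $L^1$, by Helly's theorem. Put
$$
b^-(z)=\max\{b(w):w\in B,\ w\le z\},\qquad b^+(z)=\min\{b(w):w\in B,\ w\ge z\}.
$$
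Then $\mathcal A=\{\psi\in\mathcal M:b^-\le\psi\le b^+\text{ a.e.}\}$. Indeed, for such a $\psi$, the function $\max(b^-,\min(\psi,b^+))$ is an increasing representative equal to $b$ on $B$. So $\mathcal A$ is compact.

For $x\in P_n$, the function $\xi_x$ lies between the grid interpolants of $b^-$ and $b^+$. Its distance from $\mathcal A$ therefore tends to $0$, uniformly in $x$. So if $\psi\notin\mathcal A$, then $V_n(U_\rho(\psi))=0$ for small $\rho$ and large $n$.

It follows that for every Borel set $\Gamma\subset L^1(D)$,
$$
\sup_{\Gamma^\circ\cap\mathcal A}\mathcal H\le\liminf_n\frac{\log V_n(\Gamma)}{n^2}\le\limsup_n\frac{\log V_n(\Gamma)}{n^2}\le\sup_{\overline\Gamma\cap\mathcal A}\mathcal H.\tag{7}
$$
The first inequality is Proposition 8(b). For the last, cover the compact set $\overline\Gamma\cap\mathcal M$ by finitely many small balls, supplied by Proposition 8(a) or by the preceding paragraph.

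The first inequality with $\Gamma=U_\rho(\psi)$, followed by Proposition 8(a), also shows that $\mathcal H$ is upper semicontinuous on $\mathcal A$.

**Proof of Theorem 1.** For the triangle, $\mathbb P(\xi_n\in\Gamma)=V_n(\Gamma)/|P_n|$. So (7) and Lemma 6 give the large deviation bounds. The rate function is good because $\mathcal A$ is compact and $\mathcal H$ is upper semicontinuous. ∎

Taking $\Gamma=L^1(\Delta)$, we also obtain
$$
\max_{\mathcal A}\mathcal H=\chi[\mu].\tag{8}
$$

**Proof of Theorem 2.** If $u_1\le0$ or $u_2\le0$, then $Z_n(u)=0$ for $n\ge2$. Otherwise rescale so that $u_1+u_2=1$. For the square, $Z_n(u)=|P_n|$, so (7) gives $n^{-2}\log Z_n(u)\to\max_{\mathcal A}\mathcal H$.

By Proposition 4, $\operatorname{ent}$ is increasing and concave on $[0,\infty)^2$. It is increasing because, for $u'\ge0$, adding the array $u'\cdot v$ maps $T_m(u,\delta)$ into $T_m(u+u',\delta)$. It is concave by Brunn–Minkowski, because a convex combination of tubes lies in the tube of the combined slope.

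Every $\psi\in\mathcal A$ has $\int\psi_s\le u_1$ and $\int\psi_t\le u_2$. Jensen's inequality gives $\mathcal H[\psi]\le\operatorname{ent}(u)$, with equality for $\psi(z)=u\cdot z$. ∎

**Remark (other bottom rows).** Theorem 1 also holds for increasing bottom rows $a'$ with $n^{-1}\sum_j|a'_j-a_j|\to0$. By [Ba, Proposition 4.7], the spectra of the principal minors of $U\operatorname{diag}(a)U^*$, with $U$ Haar unitary, form a uniform pattern. Use the same $U$ for $a$ and $a'$. By Lidskii's inequality, corresponding rows differ by at most $\sum_j|a_j-a_j'|$ in $\ell^1$. The $L^1$ distance between the two surfaces therefore tends to $0$ deterministically.

## 5. Proof of Theorem 3

A *compression* of $\mu$ is a function $F$ on $\mathbb R\times[0,1]$ such that:

- each $F(\cdot,\tau)$ is the distribution function of a measure of mass $\tau$, which is $\mu$ for $\tau=1$;
- each $F(x,\cdot)$ is increasing and $1$-Lipschitz.

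If $F(\cdot,\tau)$ is absolutely continuous for almost every $\tau$, its *compression entropy* is
$$
\mathcal H[F]=-\iint\Sigma(F_x,F_\tau)\,dx\,d\tau,\qquad\Sigma(\alpha,\beta)=\alpha\Big(\log\frac{\pi\alpha}{\sin\pi\beta}-1\Big),
$$
with $\Sigma(0,\beta)=0$. Otherwise $\mathcal H[F]=-\infty$. In [JP] absolute continuity is required for every $\tau$. The maximiser has that property when $\mu$ is absolutely continuous, so their version of the theorem follows from ours.

### 5.1 The value of the maximum

For $\psi\in\mathcal A$ on the triangle, put $q(t,\tau)=\psi(1-\tau+t,t)$ and
$$
F(x,\tau)=|\{t\in[0,\tau]:q(t,\tau)\le x\}|.
$$
Monotonicity of $\psi$ in $s$ and in $t$ corresponds to monotonicity in $\tau$ of $F$ and of $\tau-F$, respectively. So $F$ is a compression, and every compression arises in this way from its quantile functions.

We check that $\mathcal H[F]=\mathcal H[\psi]$. A measure is absolutely continuous exactly when its quantile function has positive derivative almost everywhere. So both entropies are $-\infty$ unless $F(\cdot,\tau)$ is absolutely continuous for almost every $\tau$.

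In that remaining case, the map $(t,\tau)\mapsto(q,\tau)$ sends $dt\,d\tau$ to $F_x\,dx\,d\tau$, and $F(q(t,\tau),\tau)=t$ almost everywhere. Both $F$ and $q$ are differentiable almost everywhere, so the chain rule gives
$$
F_x=\frac1{\psi_s+\psi_t},\qquad F_\tau=\frac{\psi_s}{\psi_s+\psi_t}.
$$
Thus $-\Sigma(F_x,F_\tau)=F_x\operatorname{ent}(\nabla\psi)$, and the entropies agree. By (8), $\max_F\mathcal H[F]=\chi[\mu]$.

### 5.2 Uniqueness

On $(0,\infty)\times(0,1)$ we have $\Sigma_{\alpha\alpha}=1/\alpha$, and the Hessian of $\Sigma$ has determinant $\pi^2$. Also, $\Sigma$ is continuous along any segment in $[0,\infty)\times[0,1]$ joining two points where it is finite. It is therefore convex on such a segment, and strictly convex if $\alpha$ is not constant there.

The average of two maximisers $F$ and $\tilde F$ is a compression, so $F_x=\tilde F_x$ almost everywhere. Absolute continuity in $x$ and continuity in $\tau$ give $F=\tilde F$.

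### 5.3 The free compression

Let $\mu_\tau$ be $\tau$ times the probability measure with $R$-transform $R_\mu(\tau\,\cdot)$. By [NS] it exists, is supported in $[0,1]$, and depends weakly continuously on $\tau\in[0,1]$. The *free compression* is $F^*(x,\tau)=\mu_\tau((-\infty,x])$.

For $z$ in the upper half-plane $\mathbb C^+$, let $G(z,\tau)=\int(z-y)^{-1}\mu_\tau(dy)$, and put $G_\mu=G(\cdot,1)$. We use two facts from [BB] (see also [H, §2]), valid for $0<\tau<1$.

- Since $\mu$ has no atoms, $\mu_\tau$ is absolutely continuous.
- We have $G(z,\tau)=G_\mu(w)$, where $w$ is the unique solution in $\mathbb C^+$ of
$$
w-(1-\tau)/G_\mu(w)=z.\tag{9}
$$

The *liquid region* $\mathcal L$ is the set of $(x,\tau)\in\mathbb R\times(0,1)$ at which $G(x+\mathrm i0,\tau)$ exists and is not real. By Stieltjes inversion, $\mu_\tau$ is carried by the slice of $\mathcal L$ at height $\tau$.

At points of $\mathcal L$, the solution $w=z+(1-\tau)/G$ has a limit in $\mathbb C^+$. The $w$-derivative of the left side of (9) is nonzero at this limit, and at every solution with $z\in\mathbb C^+$. Otherwise nearby points of $\mathbb C^+$ would have two preimages. By the implicit function theorem, $\mathcal L$ is open and $G$ is analytic in $(z,\tau)$ on $\mathbb C^+\times(0,1)$ and across $\mathcal L$. Differentiating (9) gives the Burgers equation
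$$
\partial_\tau G+\partial_zG/G=0.\tag{10}
$$
Consequently, for $z\in\mathbb C^+$,
$$
\int\log(z-y)\,\mu_\tau(dy)=\int_0^\tau\log\frac{\theta}{G(z,\theta)}\,d\theta,\tag{11}
$$
since both sides have $z$-derivative $G(z,\tau)$ and equal $\tau\log z+o(1)$ at infinity.

As $z\to x\in\mathbb R$, the imaginary part of the left side tends to $\pi(\tau-F^*(x,\tau))$. The integrand on the right has imaginary part in $(0,\pi)$. Hence $F^*$ is a compression. On $\mathcal L$ we obtain $\pi(1-F^*_\tau)=-\arg G$ and $\pi F^*_x=-\operatorname{Im}G$. So at $(F^*_x,F^*_\tau)$,
$$
\Sigma_\alpha=\log|G|,\qquad\Sigma_\beta=\operatorname{Re}G,\qquad-\Sigma=F^*_x(1-\log|G|).\tag{12}
$$
The real part of (10) is therefore the Euler–Lagrange equation $\partial_x\Sigma_\alpha+\partial_\tau\Sigma_\beta=0$.

It remains to show that $\mathcal H[F^*]\ge\chi[\mu]$. For $0<\varepsilon<1$, put
$$
E_\varepsilon(\tau)=\tfrac12\iint\log|x-y+\mathrm i\varepsilon|\,\mu_\tau(dx)\mu_\tau(dy).
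$$
By symmetry, $E_\varepsilon(\tau')-E_\varepsilon(\tau)$ is half the integral of the same kernel against $(\mu_{\tau'}+\mu_\tau)\otimes(\mu_{\tau'}-\mu_\tau)$. So (11) and weak continuity give
$$
E_\varepsilon'(\tau)=\int\log\frac{\tau}{|G(x+\mathrm i\varepsilon,\tau)|}\,\mu_\tau(dx).
$$
Integrating, and using $\int_0^1\tau(1-\log\tau)\,d\tau=\frac34$, we get
$$
\int_0^1\!\!\int\big(1-\log|G(x+\mathrm i\varepsilon,\tau)|\big)\,\mu_\tau(dx)\,d\tau=E_\varepsilon(1)+\tfrac34\ge\chi[\mu].\tag{13}
$$

Since $1/G_\mu(w)=w+O(1)$ at infinity, (9) forces $|w|\le C/\tau$ for $|z|\le2$. Hence
$$
\frac1{|G|}=\frac{|w-z|}{1-\tau}\le\frac{C'}{\tau(1-\tau)} .
$$
The integrands in (13) are thus bounded above by a fixed integrable function. Letting $\varepsilon\downarrow0$, Fatou's lemma and (12) give $\mathcal H[F^*]\ge\chi[\mu]$. So $F^*$ is the unique maximiser. ∎

In particular, by Theorem 1, $\xi_n$ converges in probability to the surface of the free compression.
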